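\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{On rows and contact numbers of totally separable unit sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bezdek, Szalkai and Szalkai bounded the contact numbers of totally separable packings of $n$ unit balls in Euclidean $d$-space by means of density estimates. We derive their bounds, in a stronger and asymptotically sharp form, by counting the ends of straight rows of touching balls.
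\end{abstract}

\section{Introduction}

A {\it packing} of unit balls in the Euclidean space $\E^d$ is a family of closed balls of radius $1$, no two of which share an interior point. Its {\it contact number} is the number of pairs of balls that touch. For $n$ unit disks the largest contact number is $\lfloor 3n-\sqrt{12n-3}\rfloor$, by a theorem of Harborth \cite{Ha}. The problem is open in higher dimensions; see the survey \cite{BK}.

Call a hyperplane {\it free} if it meets the interior of no ball of the packing. Following G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FF}, the packing is {\it totally separable} if every pair of its balls is separated by a free hyperplane. Write $c(n,d)$ for the largest contact number of such a packing of $n$ unit balls in $\E^d$, and $c_{\Z}(n,d)$ for the largest contact number of $n$ balls of unit diameter centered at points of $\Z^d$. The latter packings are totally separable, so $c_{\Z}(n,d)\le c(n,d)$.

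Bezdek, Szalkai and Szalkai \cite{BSS} observed that Harborth's method gives $c(n,2)=\lfloor 2n-2\sqrt n\rfloor$, and went on to establish three theorems. The first is Theorem~\ref{lattice} below. The other two state that, for $n>1$,
\begin{equation}\label{old-d}
c(n,d)\le\bigg\lfloor dn-\frac{1}{2d^{\frac{d-1}{2}}}\,n^{\frac{d-1}{d}}\bigg\rfloor\qquad(d\ge4)
\end{equation}
and
\begin{equation}\label{old-3}
c(n,3)<\lfloor 3n-1.346\,n^{\frac23}\rfloor .
\end{equation}
Both proofs enlarge the balls to radius $\sqrt d$ and apply the isoperimetric inequality to their union. For (\ref{old-d}) this is combined with a comparison between finite and infinite packing densities. For (\ref{old-3}) it is combined with metric estimates for Voronoi cells, Rogers's orthoscheme method and a density bound for spherical caps. Bezdek \cite{B21} later raised the coefficient in (\ref{old-d}) to $d^{-\frac{d-3}{2}}\hat\delta_d^{-\frac{d-1}{d}}$, where $\hat\delta_d$ is the largest density of a unit ball in its Voronoi cell truncated at radius $\sqrt d$. His proof is again volumetric and uses B\"or\"oczky's spherical density bound. It also covers the larger class of locally separable packings, which we do not treat.

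Here all three theorems of \cite{BSS} are proved by finite counting. No volume, surface area or density occurs, and the only tool taken for granted is the inequality between the arithmetic and geometric means.

\begin{Theorem}\label{lattice}
If $n>1$ and $d\ge2$, then $c_{\Z}(n,d)\le\lfloor dn-dn^{\frac{d-1}{d}}\rfloor$.
\end{Theorem}

This is the edge-isoperimetric inequality in $\Z^d$, a well-known consequence of the Loomis--Whitney inequality \cite{LW} (see, e.g., \cite{EFKY}). Our main point is that the same count applies to an arbitrary totally separable packing. A ball with $2d$ neighbors is inscribed in a cube bounded by free hyperplanes. These hyperplanes run alongside the straight rows of touching balls through that ball, and they force a missing contact at both ends of each such row.

\begin{Theorem}\label{general}
If $n>1$ and $d\ge2$, then $\displaystyle c(n,d)\le\bigg\lfloor dn-\frac{dn}{n^{\frac1d}+2d}\bigg\rfloor$.
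\end{Theorem}

The subtracted term is at least $\frac{d}{2d+1}n^{\frac{d-1}{d}}$. For $d\ge4$ this coefficient is at least $\frac49$, while the one in (\ref{old-d}) is at most $\frac1{16}$. Hence Theorem~\ref{general} contains (\ref{old-d}). It also shows that the true coefficient of $n^{\frac{d-1}{d}}$, as $n\to\infty$, is $d$ (Remark~\ref{asymptotics}), for which we know of no earlier proof. In dimension three, a look at six extreme balls makes the count strong enough to give (\ref{old-3}) for small $n$ as well.

\begin{Theorem}\label{three}
If $n>1$, then $c(n,3)<\lfloor 3n-1.4\,n^{\frac23}\rfloor$.
\end{Theorem}

From \cite{BSS} we keep the first step, which is to single out the balls with $2d$ neighbors and to note that their points of contact form a regular crosspolytope. Counting the ends of straight paths is standard in $\Z^d$, and Friedrich and Kreutz \cite{FK} have used it off the lattice, in their stratification method for planar crystallization. The next three sections prove the theorems in order.

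\section{Proof of Theorem~\ref{lattice}}

The following lemma is a weak form of the Loomis--Whitney inequality. We include a direct proof, which is a discrete version of the Knothe--Gromov proof of the isoperimetric inequality (\cite{Kn}, \cite{Gr}).

\begin{Lemma}\label{lines}
In any Cartesian coordinate system of $\E^d$, a finite nonempty set $X$ is met by at least $d|X|^{\frac{d-1}{d}}$ axis parallel lines.
\end{Lemma}

\begin{proof}
For $\bx\in X$ and $0\le j\le d$, let $X_j(\bx)$ consist of the points of $X$ that agree with $\bx$ in the first $j$ coordinates. Put $p_j(\bx)=|X_j(\bx)|/|X_{j-1}(\bx)|$ for $j\ge1$, so that $p_1(\bx)\cdots p_d(\bx)=1/|X|$. As $\bx$ runs through the points of $X$ on a line parallel to the $j$th axis, the sets $X_j(\bx)$ are disjoint subsets of one and the same set $X_{j-1}(\bx)$. So the values of $p_j$ on this line add up to at most $1$. The number of axis parallel lines meeting $X$ is therefore at least
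$$\sum_{\bx\in X}\sum_{j=1}^d p_j(\bx)\ge\sum_{\bx\in X}d\,\big(p_1(\bx)\cdots p_d(\bx)\big)^{\frac1d}=d|X|^{\frac{d-1}{d}},$$
by the inequality between the arithmetic and geometric means.
\end{proof}

Let $X\subset\Z^d$ be the set of centers of $n$ balls of unit diameter. The centers of two touching balls lie on an axis parallel line, and such a line with $k\ge1$ centers carries at most $k-1$ contacts. Each center lies on $d$ of these lines. Thus the contact number is at most $dn$ minus the number of axis parallel lines meeting $X$, and Theorem~\ref{lattice} follows from Lemma~\ref{lines}.

\section{Proof of Theorem~\ref{general}}

Let $C$ be the set of centers of a totally separable packing of $n$ unit balls in $\E^d$. For $\bc\in C$ let
$$U(\bc)=\{\bu\ |\ \|\bu\|=1,\ \bc+2\bu\in C\}$$
be its set of contact directions, and call $|U(\bc)|$ the {\it degree} of $\bc$. Write the contact number as $dn-D$, so that
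\begin{equation}\label{deficit}
2D=\sum_{\bc\in C}\big(2d-|U(\bc)|\big).
\end{equation}
We need a lower bound for $D$. For a unit vector $\bu$, let $H(\bc,\bu)=\{\bx\ |\ \langle\bx-\bc,\bu\rangle=1\}$ be the hyperplane tangent at $\bc+\bu$ to the ball centered at $\bc$. If $\bu\in U(\bc)$, then $H(\bc,\bu)$ is free, because no other hyperplane separates the balls centered at $\bc$ and $\bc+2\bu$. By a {\it frame} we mean a set $\{\pm\bu_1,\dots,\pm\bu_d\}$ with $\bu_1,\dots,\bu_d$ orthonormal.

\begin{Lemma}\label{local}
Let $\bc\in C$.
\begin{itemize}
\item[(i)] If $H(\bc,\bu)$ is free, then $\langle\bu,\bv\rangle\le0$ for all $\bv\in U(\bc)\setminus\{\bu\}$. In particular, distinct members of $U(\bc)$ have nonpositive inner product.
\item[(ii)] $|U(\bc)|\le2d$, and if equality holds, then $U(\bc)$ is a frame.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The distance from the center $\bc+2\bv$ to $H(\bc,\bu)$ is $|2\langle\bu,\bv\rangle-1|$, and it must be at least $1$. As $\langle\bu,\bv\rangle<1$, this forces $\langle\bu,\bv\rangle\le0$.

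(ii) This is classical (\cite{DH}, \cite{Ra}), and we recall the argument. We show by induction on $d$, the case $d=1$ being clear, that a family of nonzero vectors in $\E^d$ with pairwise nonpositive inner products has at most $2d$ members. Normalize the vectors and fix one of them, $\bu$. The members other than $\pm\bu$ have nonzero projections to $\bu^\perp$. The projections of two of them, $\bv$ and $\bw$, have inner product $\langle\bv,\bw\rangle-\langle\bv,\bu\rangle\langle\bw,\bu\rangle\le0$. So there are at most $2d-2$ such members, and at most $2d$ in all. If there are exactly $2d$, then $-\bu$ is a member for every member $\bu$. Any two members are then opposite or orthogonal.
\end{proof}

\begin{Definition}
A center is {\rm full} if its degree is $2d$. A {\rm row} is an inclusion-maximal subset of $C$ of the form $\{\bc,\bc+2\bu,\dots,\bc+2k\bu\}$, where $\|\bu\|=1$ and $k\ge1$. Its {\rm ends} are $\bc$ and $\bc+2k\bu$.
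\end{Definition}

\begin{Lemma}\label{row}
If $\by$ lies in a row through a full center $\bc$, then $U(\by)\subseteq U(\bc)$.
\end{Lemma}

\begin{proof}
Write $U(\bc)=\{\pm\bu_1,\dots,\pm\bu_d\}$, with the row parallel to $\bu_1$. For $i\ge2$ the hyperplanes $H(\by,\pm\bu_i)=H(\bc,\pm\bu_i)$ are free. By Lemma~\ref{local}(i), a vector of $U(\by)$ that is not among $\pm\bu_2,\dots,\pm\bu_d$ is orthogonal to all of them, and so it is $\pm\bu_1$.
\end{proof}

\begin{Lemma}\label{count}
If there are $m$ full centers, then $D\ge dm^{\frac{d-1}{d}}$.
\end{Lemma}

\begin{proof}
Let $r$ be the number of rows containing a full center. We show that $D\ge r\ge dm^{\frac{d-1}{d}}$.

Let $\by$ be an end of one of these rows. By Lemma~\ref{row}, $U(\by)$ is contained in a frame $F$. Any row ending at $\by$ is determined by the direction $\bv\in U(\by)$ in which it leaves $\by$, and its maximality gives $-\bv\in F\setminus U(\by)$. Hence at most $2d-|U(\by)|$ rows end at $\by$. Each row has two ends and no term of (\ref{deficit}) is negative, so $2r\le2D$.

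Next, sort the full centers $\bc$ into classes $Y_1,\dots,Y_s$ according to their frames $U(\bc)$. By Lemma~\ref{row}, no row meets two classes. If the coordinate axes are taken along the frame of $Y_i$, then each axis parallel line through a point of $Y_i$ contains a row through that point. So, by Lemma~\ref{lines}, at least $d|Y_i|^{\frac{d-1}{d}}\ge d|Y_i|m^{-\frac1d}$ rows meet $Y_i$. Summing over $i$ gives $r\ge dm^{\frac{d-1}{d}}$.
\end{proof}

Each center that is not full contributes at least $1$ to (\ref{deficit}), so $n-m\le2D$. By Lemma~\ref{count}, $m\le n^{\frac1d}m^{\frac{d-1}{d}}\le n^{\frac1d}D/d$. Adding the two inequalities, we get
$$n\le\frac{n^{\frac1d}+2d}{d}\,D,$$
which proves Theorem~\ref{general}.

\begin{Remark}\label{asymptotics}
Let $k=\lceil n^{\frac1d}\rceil$ and take the first $n$ points of $\{1,\dots,k\}^d$ in lexicographic order. At most $dk^{d-1}$ axis parallel lines meet this set, each in consecutive lattice points. Together with Theorem~\ref{general} this gives
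$$dn-d\lceil n^{\frac1d}\rceil^{d-1}\le c_{\Z}(n,d)\le c(n,d)\le dn-dn^{\frac{d-1}{d}}+2d^2n^{\frac{d-2}{d}}.$$
Thus $c(n,d)=dn-dn^{\frac{d-1}{d}}+O(n^{\frac{d-2}{d}})$ for fixed $d$. The question in \cite{BSS} whether $c(n,3)=c_{\Z}(n,3)$ is therefore answered up to an error $O(n^{\frac13})$. We do not prove the exact inequality $c(n,d)\le dn-dn^{\frac{d-1}{d}}$. It is stated in \cite{Re} with a reference to \cite{BSS}, but for $d\ge3$ that paper proves it only for $c_{\Z}(n,d)$.
\end{Remark}

\section{Proof of Theorem~\ref{three}}

Keep the notation of the previous section, with $d=3$. Since contact numbers are integers, it is enough to prove that every totally separable packing of $n\ge1$ unit balls satisfies
\begin{equation}\label{goal}
D\ge1.4\,n^{\frac23}+1.
\end{equation}
We use induction on $n$. For $n=1$ we have $D=3$. Let $n\ge2$. Removing a ball with at most two neighbors preserves total separability and lowers $D$ by at least $1$, while the right side of (\ref{goal}) drops by at most $1.4\cdot\frac23<1$. So we may assume that all degrees are at least $3$.

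\begin{Lemma}\label{six}
If all degrees are at least $3$, then at least six centers have degree exactly $3$.
\end{Lemma}

\begin{proof}
Choose Cartesian coordinates so that no two centers agree in any coordinate. Suppose that some coordinate attains its maximum or minimum over $C$ at $\bc$. In this coordinate all vectors of $U(\bc)$ are nonzero and have the same sign. By Lemma~\ref{local}(i), deleting it leaves vectors in $\E^2$ with pairwise negative inner products. There are at most three such vectors, so $\bc$ has degree $3$. If $\bc$ were extreme in a second coordinate, deleting that one too would leave three real numbers with pairwise negative products, which is impossible. Hence the three maxima and the three minima are attained at six different centers.
\end{proof}

These six centers contribute $3$ each to (\ref{deficit}), so $2D\ge n-m+12$. If $m\le\frac{3n}{7}$, then the inequality between the arithmetic and geometric means gives
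$$D-1\ge\frac n7+\frac n7+5\ge\Big(\frac{135}{49}\Big)^{\frac13}n^{\frac23}>1.4\,n^{\frac23}.$$
If $m>\frac{3n}{7}$, then some center is full, so $n\ge7$ and $0.3\,n^{\frac23}>1$. Now Lemma~\ref{count} gives
$$D\ge3m^{\frac23}>\Big(\frac{243}{49}\Big)^{\frac13}n^{\frac23}>1.7\,n^{\frac23}>1.4\,n^{\frac23}+1.$$
In both cases (\ref{goal}) holds, and Theorem~\ref{three} is proved.

\end{document}
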